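\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof:}\quad}{\hfill\rule{5pt}{9pt}\par\medskip}

\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\up}{\mathrm{UP}}
\newcommand{\coup}{\mathrm{coUP}}
\newcommand{\fewp}{\mathrm{FewP}}
\newcommand{\rp}{\mathrm{RP}}
\newcommand{\bpp}{\mathrm{BPP}}
\newcommand{\pspace}{\mathrm{PSPACE}}
\newcommand{\bh}{\mathrm{BH}}
\newcommand{\cobh}{\mathrm{coBH}}
\newcommand{\dpco}{\mathrm{DP}\cap\mathrm{coDP}}
\newcommand{\rsn}{\mathrm{R}^{\mathcal{SN}}_{1\text{-}tt}(\np)}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\par\smallskip\noindent{\bf #1}}

\title{UP, FewP, and RP Distinguish the Existence of\\ Many-One and Turing-Complete Sets}
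\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a standard promise class have a Turing-complete set without having a
many-one complete set? We prove that, for each of UP, FewP, and RP and for
each $k\ge1$, there is a recursive oracle relative to which the class has
$(k+1)$-truth-table complete sets but no $k$-truth-table complete sets. For
UP and FewP there is even a world with Turing-complete sets and no
truth-table complete sets. In that world there is also a Turing-complete
disjoint NP-pair, but no many-one complete one. Hemaspaandra, Hemaspaandra,
and Hempel obtained the case $k=1$ for the class $\rsn$ and conjectured it
for $\dpco$. We prove their conjecture too, together with its analogue at
every higher level of the boolean hierarchy.
\end{abstract}

\section{Introduction}

We study how the existence of complete sets for a class depends on the
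reducibility. The classes RP (also called R), BPP, UP, FewP, and
$\np\cap\conp$ are all defined by promises, and each of them lacks many-one
complete (m-complete) sets in some relativized world. For BPP and
$\np\cap\conp$ the choice of reducibility is immaterial: in every world they
have m-complete sets exactly if they have Turing-complete (T-complete)
sets~\cite{Gur83,Amb86}. Hemaspaandra, Hemaspaandra, and Hempel~\cite{HHH98}
pointed out that for the other three classes no world was known with
T-complete sets but without m-complete sets. They constructed such a world
for a different class, $\rsn$, which consists of the sets decidable with one
query to $\np\cap\conp$ and one query to NP. Their main theorem says that
this class, which always has 2-truth-table complete (2-tt-complete) sets,
has no 1-tt-complete sets relative to some recursive oracle.

We show that UP, FewP, and RP all admit such worlds, which settles the
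matter for all five classes. Moreover, the last reducibility without
complete sets need not be 1-tt. It can be $k$-tt for any $k\geq1$, and for UP
and FewP it can also be bounded truth-table (btt) or unrestricted truth-table
(tt) reducibility. Nothing of this kind can happen for $\rsn$, since two
queries always suffice there.

Let us review the earlier work. Oracles that exclude m-complete sets are due
to Sipser~\cite{Sip82} for RP and $\np\cap\conp$, to Hartmanis and
Hemachandra~\cite{HH88} for UP, and to Hemaspaandra, Jain, and
Vereshchagin~\cite{HJV93} for FewP. The last paper also excludes T-complete
sets for RP, UP, and FewP. So these three classes, unlike $\rsn$, do not have
T-complete sets \emph{robustly}, that is, in all worlds. Our oracles have to
create a complete set for one reducibility while destroying all complete sets
for the next more restrictive one.

After~\cite{HHH98}, one more example came from the sparse NP sets. These
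always have a T-complete set~\cite{HY84}, and Buhrman, Fenner, Fortnow, and
van Melkebeek~\cite{BFFM00} gave a world in which they have no m-complete
set. That class, however, is not closed downwards under many-one reductions.
Recent constructions combine the absence of m-complete sets or pairs with
other properties~\cite{EEG22,DEG24,Egi26}. The one closest to ours is by
Dingel, Egidy, and Gla{\ss}er~\cite{DEG24}, who code PSPACE into an NP set
while diagonalizing against m-complete sets for UP. We code PSPACE into a UP
set, which thereby becomes the complete set that we need.

The same question arises for disjoint NP-pairs. There is a world without
complete pairs~\cite{GSSZ04}. Gla{\ss}er, Selman, and Sengupta~\cite{GSS05}
proved that an m-complete pair exists if and only if some pair is complete
under \emph{smart} Turing reductions, whose queries must respect the promise.
To our knowledge it has been open whether smartness can be dropped. We show
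that no relativizing proof can drop it.

A different problem, which we do not address, is whether some particular
T-complete set fails to be m-complete (see, e.g., \cite{PS02} for NP). That
can happen in a class with plenty of m-complete sets, whereas in our worlds
there are none.

Section~\ref{s:ladders} develops the coding and two lemmas about it.
Section~\ref{s:complete} treats UP, FewP, and disjoint pairs in
Theorem~\ref{t:up}, and RP in Theorem~\ref{t:rp}. It then returns to the
setting of~\cite{HHH98}. Theorem~\ref{t:bh} gives one oracle relative to
which no set in $\dpco$ is even 1-tt-\emph{hard} for $\rsn$, and likewise
higher up in the boolean hierarchy. This implies both the main theorem
of~\cite{HHH98} and the conjecture about $\dpco$ with which that paper ends.

\section{Preliminaries}

Strings are over $\{0,1\}$. The tuple encoding $\tup{\cdots}$ is injective,
computable and invertible in polynomial time, and at least as long as each
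component. Polynomial-time machines carry clocks that do not depend on the
oracle. The query tape is erased after each query, so a run of $\tau$ steps
asks at most $\tau$ queries, of total length at most $\tau$. Space bounds
apply to the query tape. We constantly use the fact that a computation path
relative to $X$ remains a computation path relative to any oracle that agrees
with $X$ on the path's queries.

A set is in FewP if, for some polynomial $p$, it is accepted by an NP machine
with at most $p(|x|)$ accepting paths on every input $x$. For UP the bound
is~1. An RP machine accepts every input with probability either $0$ or at
least $1/2$. For classes $\mathcal C$ and $\mathcal D$, let
$\mathcal C\triangle\mathcal D$ be the class of symmetric differences
$C\triangle D$ with $C\in\mathcal C$ and $D\in\mathcal D$. The $k$th level
$\bh_k$ of the boolean hierarchy~\cite{CGH88} consists of the symmetric
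differences of $k$ NP sets~\cite{KSW87}. In particular $\bh_2=\mathrm{DP}$.

As in~\cite{HHH98}, reductions are fully relativized.

\begin{definition}
A $\le_{tt}^{p,A}$ reduction consists of two deterministic polynomial-time
machines with access to $A$. On input $x$ the \emph{generator} lists queries
$q_1,\dots,q_d$. The \emph{evaluator} receives $x$ and the set of indices of
the queries answered ``yes,'' and it outputs a bit. The reduction is $k$-tt
if always $d\le k$, and it is btt if it is $k$-tt for some $k$. A $k$-T
reduction is a Turing reduction with at most $k$ queries to the target set
and unlimited access to $A$. Without the superscript $A$, a reduction has no
access to $A$.
\end{definition}

For constant $k$ we may equivalently let a single machine output
$q_1,\dots,q_k$ and a truth table $\alpha$. We view $\alpha$ as a function on
the subsets of $\{1,\dots,k\}$.

\begin{definition}
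A \emph{disjoint NP-pair} is a pair $(C_1,C_0)$ of disjoint NP sets. A
\emph{separator} of it is a set that contains $C_1$ and is disjoint from
$C_0$. The pair \emph{m-reduces} to $(D_1,D_0)$ if some polynomial-time
function maps $C_1$ into $D_1$ and $C_0$ into $D_0$. It \emph{T-reduces} to
$(D_1,D_0)$ if some polynomial-time machine, given any separator of
$(D_1,D_0)$ as its oracle, decides a separator of $(C_1,C_0)$. A set $L$ in
$\np\cap\conp$ is identified with the pair $(L,\overline L)$.
\end{definition}

\section{Ladder codings}\label{s:ladders}

We store a bit as the parity of the number of occupied rungs of a ladder. A
short certificate can show that a rung is occupied, but not that it is empty.
So the bit can be changed by climbing one rung, and accepting paths that we
wish to keep are not disturbed. This is the mind-change view of the boolean
hierarchy~\cite{CGH88,Bei91}, used as a coding. Codings that can be revised
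during a construction also appear in~\cite{BT94}.

Fix a \emph{height} $h$, which is either a constant $k+1\ge2$, or
$h(n)=n+2$, or $h(n)=2^n+1$. Our oracles contain only strings of the
following three kinds.
\begin{enumerate}
\item For a string $z$ and $1\le j\le h(|z|)$, the $j$th \emph{rung} of $z$
is $B(z,j)=\{\tup{0,z,j,w}\mid |w|=|z|\}$. The rungs of $z$ form its
\emph{ladder}. Their strings have \emph{rank} $|z|$.
\item The \emph{test blocks} are $Y(n,i)=\{\tup{1,i,y}\mid |y|=n\}$. Their
strings have rank $n$.
\item The \emph{markers} are $\mu(c,n)=\tup{2,c,0^n}$, also of rank $n$.
\end{enumerate}
The rank of a string never exceeds its length. A rung or test block is
\emph{occupied} in $X$ if it meets $X$, and \emph{dense} if at least half of
it lies in $X$. Put
\[
K^X=\{\tup{z,j}\mid B(z,j)\text{ is occupied in }X\}.
\]
The \emph{level} of $z$ is the number of its occupied rungs.

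Two kinds of information will be stored. Let $Q^X$ be the set of all
$\tup{i,x,0^s}$ such that the $i$th deterministic machine with oracle $X$
accepts $x$ using fewer than $s$ cells. For $z=\tup{i,x,0^s}$, let $C_z$ be
the computation of the $i$th probabilistic oracle machine on $x$, cut off
after $\lfloor|z|/12\rfloor$ steps. For other $z$, let $C_z$ reject at once.
Let $\pi^X(z)$ be the acceptance probability of $C_z$ relative to $X$. Both
``$z\in Q^X$'' and $\pi^X(z)$ depend only on strings of rank less than $|z|$.

\begin{definition}
Suppose that the rungs of $z$ occupied in $X$ form an initial segment of its
ladder.
\begin{enumerate}
\item $X$ is \emph{thin-correct} at $z$ if each occupied rung of $z$ contains
exactly one string of $X$, and the level of $z$ is odd exactly if $z\in Q^X$.
\item $X$ is \emph{thick-correct} at $z$ if each occupied rung of $z$ is
dense, and the level of $z$ is odd if $\pi^X(z)\ge2/3$ and even if
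$\pi^X(z)\le1/3$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:upper}
Let $s$ be $(k+1)$-tt if $h=k+1$, tt if $h(n)=n+2$, and T if $h(n)=2^n+1$.
\begin{enumerate}
\item If $A$ is thin-correct everywhere, then $K^A\in\up^A$, the set $K^A$ is
$\le_s^p$-hard for $\pspace^A$, and relative to $A$ there is a T-complete
disjoint NP-pair.
\item If $A$ is thick-correct everywhere, then $K^A\in\rp^A$ and $K^A$ is
$\le_s^p$-hard for $\bpp^A$.
\end{enumerate}
\end{lemma}

\begin{proof}
To accept $\tup{z,j}$, guess a string of $B(z,j)$, or pick one at random, and
ask whether it is in $A$. This gives the two membership claims. For hardness,
map the input $x$ to $z=\tup{i,x,0^{p(|x|)}}$, where $i$ is a machine for the
given set and $p$ is a large enough polynomial. Then output the parity of the
level of $z$. The level is found by $h(|z|)$ parallel queries to $K^A$, or by
binary search with $\lceil\log_2(h(|z|)+1)\rceil$ adaptive queries.

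For the pair we use the passage from UP sets to pairs of Grollmann and
Selman~\cite{GS88}. Let $D_b$ consist of all $\tup{z,j,i}$ such that $A$
contains some $\tup{0,z,j,w}$ in which the $i$th bit of $w$ is $b$. Then
$(D_1,D_0)$ is a disjoint $\np^A$-pair. Given any separator, ask it about
$\tup{z,j,i}$ for $i=1,\dots,|z|$, and let $w$ be the string of answers. Then
$\tup{z,j}\in K^A$ if and only if $\tup{0,z,j,w}\in A$. So one machine decides
$K^A$ from any separator, and hence the same holds for each $\np^A$ set. Since
the first component of a disjoint $\np^A$-pair separates that pair,
$(D_1,D_0)$ is T-complete.
\end{proof}

\paragraph{Stages.}
All our constructions follow one plan. A \emph{candidate} $c$ is a machine,
or a tuple of machines, that claims to obey a promise and to define a hard
set or pair. We effectively enumerate the pairs $(c,\rho)$, where $\rho$ is a
reduction of the type to be defeated, and we treat one pair per stage. Each
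$\rho$ comes with an explicit bound on its number of queries. When ladders
are used, this bound will be less than $h(n)$ on $0^n$ for all large $n$.

Let $t=t(n)\ge n$ be a polynomial that bounds the running times of the
machines of $\rho$ on $0^n$, and those of the machines of $c$ on every query
that $\rho$ can produce. If $c$ includes an ambiguity bound, let $t$ also
bound its value on these queries. The stage picks an $n\geq1$ above all ranks
fixed so far, so large that
\begin{equation}\label{e:large}
2^n>40\,t^5
\end{equation}
and (when ladders are used) that $\rho$ asks fewer than $h(n)$ queries on
$0^n$. It codes the remaining $z$ with $|z|<n$ correctly, in order of length,
using levels 0 and~1. Then it adds the marker $\mu(c,n)$. Call the resulting
finite oracle $A_0$.

A string $z$ is \emph{active} if $n\le|z|\le t$. A \emph{stage oracle} is a
finite extension of $A_0$ by test strings of rank $n$ and strings from active
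ladders. The stage ends by choosing a stage oracle that is correct at all
active $z$, and this fixes $A$ on all ranks up to $t$. Later stages therefore
affect neither this coding nor the computations considered at this stage.

Each candidate has a \emph{test language}. Unless we say otherwise, it is
\[
L_c=\{0^n\mid \mu(c,n)\in A\text{ and }Y(n,1)\text{ is occupied in }A\}.
\]
Each construction specifies a \emph{test condition} on the test blocks of
rank $n$, and each stage ends in one of two ways.
\begin{description}
\item[$c$ is disqualified:] the candidate breaks its promise on some input.
\item[$\rho$ errs:] the test condition holds at $n$, and $\rho$ fails on
$0^n$ as a reduction from $L_c$ to the set or pair defined by $c$.
\end{description}
If $c$ keeps its promise relative to the final oracle, then all its stages
end in the second way. Thus the test condition holds at every $n$ marked for
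$c$, and no $\rho$ reduces $L_c$ to the candidate. Every choice within a stage
can be made by a finite search, so $A$ is recursive.

\medskip
The next two lemmas refer to a fixed stage. The first concerns thin codings.
An \emph{$\ell$-base} consists of $A_0$ and exactly one string from each
$B(z,j)$ with $z$ active and $1\le j\le\ell$. So $A_0$ is the 0-base. A base
need not be correct. But suppose that $\ell<h(n)$, and that $X$ is an
$\ell$-base together with some test strings of rank $n$. Go through the active
$z$ in order of length, and add a string of $B(z,\ell+1)$ whenever the parity
of the level of $z$ is wrong. The result is thin-correct at all active $z$. We
call this \emph{completing} $X$. The added strings can be chosen outside any
given set of fewer than $2^n$ strings.

The lemma says that accepting paths from many differently coded worlds can be
made to hold in one world.

\begin{lemma}\label{l:merge}
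Let $U$ be an $\ell$-base with $\ell<h(n)$, let $F$ be a set of at most
$2^{n-1}$ strings, and let $b_1,\dots,b_m$ be bits, where $m\le2t^2$. Let
$\Gamma$ assign to each stage oracle a set of at most $t$ strings. Then there
are an $(\ell+1)$-base $U'\supseteq U$, distinct strings $y_a\in Y(n,b_a)$,
and stage oracles $V_a$ that are thin-correct at all active $z$
$(1\le a\le m)$, such that $J=U'\cup\{y_1,\dots,y_m\}$ satisfies the
following.
\begin{enumerate}
\item $U\cup\{y_a\}\subseteq V_a\subseteq U'\cup\{y_a\}$ for each $a$.
\item $J$, and hence every set between $U$ and $J$, agrees with $U$ on $F$.
\item $J$ agrees with $V_a$ on $\Gamma(V_a)$ for each $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independently and uniformly a string $u_z\in B(z,\ell+1)-F$ for each
active $z$, and a string $y_a\in Y(n,b_a)-F$ for each $a$. Every choice has at
least $2^{n-1}$ possible values. Let $U'$ be $U$ together with all the $u_z$.
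Let $V_a$ be obtained by completing $U\cup\{y_a\}$, using $u_z$ whenever the
ladder of $z$ needs a string. Parts 1 and~2 hold.

Fix $a$ and a possible value $V$ of $V_a$. The decision to add $u_z$ is made
before $u_z$ is looked at, and an unused $u_z$ plays no further role. So the
event $V_a=V$ says exactly that $y_a$, and the $u_z$ for which $V$ meets
$B(z,\ell+1)$, take the values found in $V$. Conditioned on this event, the
other $u_z$ and the $y_{a'}$ with $a'\ne a$ are still uniform. A fixed string
of $\Gamma(V)-V$ is therefore in $J$ with conditional probability at most
$m2^{1-n}$. As $V_a\subseteq J$, Part~3 fails for $a$ with probability at most
$tm2^{1-n}$. Two of the $y_a$ coincide with probability at most $m^22^{1-n}$.
The total probability of failure is at most
$(t+1)m^22^{1-n}\le16t^52^{-n}$, which is less than 1 by~\eqref{e:large}.
\end{proof}

A dense rung cannot be hidden in this way, so thick codings need another
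tool. Changing a few strings may force us to recode some ladders, and that may
force further recodings. The next lemma shows that a probabilistic computation
hardly notices the whole cascade, provided that the initial change avoids a
small set. Padding the codes so that their dependencies sum geometrically is a
familiar device (cf.~\cite{GSSZ04}). Here we apply it to query probabilities.

\begin{lemma}\label{l:stable}
Let $T$ be a stage oracle, and let $C$ be a probabilistic oracle computation
of at most $t$ steps. There is a set $H$ of at most $8t^2$ strings with the
following property. Suppose that $|D|\le t$ and $D\cap H=\emptyset$, and that
$T'$ differs from $T$ only on $D$ and on ladders of active strings $z$ with
$|\pi^{T'}(z)-\pi^T(z)|\ge1/6$. Then the acceptance probabilities of $C$
relative to $T$ and to $T'$ differ by less than $1/4$.
\end{lemma}

\begin{proof}
Let $M$ be $C$ or one of the $C_z$ with $z$ active. Let $a_M(u)$ be the
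probability that $M$ queries $u$ relative to $T$, and let $a_M[z]$ be the sum
of $a_M(u)$ over the ladder of $z$. Define
\[
w_M(u)=a_M(u)+6\sum_{z\text{ active}}a_M[z]\,w_{C_z}(u).
\]
The recursion is well founded, since $C_z$ can query the ladder of $z'$ only
if $|z'|<|z|$. Both inductions below follow this recursion. For a set $D$,
write $a_M(D)$ and $w_M(D)$ for the sums over $u\in D$.

If $M$ runs for at most $\tau$ steps, then $\sum_uw_M(u)\le2\tau$. Indeed,
$\sum_ua_M(u)\le\tau$ and $\sum_za_M[z]\,|z|\le\tau$, and by induction
$\sum_uw_{C_z}(u)\le|z|/6$ whenever $a_M[z]>0$. Consequently
$H=\{u\mid w_C(u)\ge1/(4t)\}$ has at most $8t^2$ elements.

Given $D$ and $T'$, let $\delta_M$ be the probability that $M$, relative to
$T$, queries a string on which $T$ and $T'$ differ. The two acceptance
probabilities of $M$ differ by at most $\delta_M$. We claim that
$\delta_M\le w_M(D)$. If $a_M[z]>0$ and the ladder of $z$ is changed outside
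$D$, then $1/6\le\delta_{C_z}\le w_{C_z}(D)$ by hypothesis and induction.
Hence
\[
\delta_M\le a_M(D)+\sum_za_M[z]\cdot6\,w_{C_z}(D)=w_M(D).
\]
Finally, $w_C(D)<1/4$ because $|D|\le t$ and $D$ avoids $H$.
\end{proof}

\section{Completeness}\label{s:complete}

We begin with UP and FewP. The proof makes the reduction pay for each rung
that we climb with one more query that is permanently answered ``yes.'' As the
reduction has fewer queries than the ladders have rungs, it runs out first.

\begin{theorem}\label{t:up}
Let $(r,s)$ be $(k\text{-}tt,(k+1)\text{-}tt)$ for some $k\ge1$, or
$(btt,tt)$, or $(tt,T)$. There is a recursive oracle $A$ with the following
properties.
\begin{enumerate}
\item Some set in $\up^A$ is $\le_s^p$-complete for $\pspace^A$.
\item No set in $\fewp^A$ is $\le_r^{p,A}$-hard for $\up^A\cap\coup^A$.
\item Relative to $A$ there is a T-complete disjoint NP-pair, but no disjoint
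NP-pair is m-hard for $\up^A\cap\coup^A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $h=k+1$, $h(n)=n+2$, or $h(n)=2^n+1$, respectively. Then every reduction
of type $r$ asks fewer than $h(n)$ queries on $0^n$ for all large $n$. We use
the thin coding, so Lemma~\ref{l:upper} gives Part~1 and the first half of
Part~3. The test condition is that $A$ has exactly one string in
$Y(n,0)\cup Y(n,1)$. If it holds at all $n$ marked for $c$, then
$L_c\in\up^A\cap\coup^A$. It remains to describe two kinds of stages.

\medskip\noindent\emph{Stages for Part 2.}
The candidate is a pair $c=(N,p)$, and its promise is that $N$ has at most
$p(|q|)$ accepting paths on each input $q$. Run the generator of $\rho$ on
$0^n$ relative to $A_0$. Let $Z$ be the set of its oracle queries, and let
$q_1,\dots,q_d$ be its output. Then $d<h(n)$ and $d\le t$. Put
\[
S(X)=\{i\mid N^X(q_i)\text{ accepts}\}.
\]
The stage proceeds in rounds. At the start of round $\ell$ we have an
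$\ell$-base $U$ that agrees with $A_0$ on $Z$ and satisfies $|S(U)|\ge\ell$.
In particular $\ell\le d<h(n)$. Round 0 starts with $U=A_0$.

Let $o$ be the output of the evaluator, with oracle $U$, on $0^n$ and $S(U)$.
Let $F$ consist of $Z$, the oracle queries of this run of the evaluator, and
the queries on one accepting path of $N^U(q_i)$ for each $i\in S(U)$. Then
$|F|\le3t^2$. If $X$ agrees with $U$ on $F$, then the generator still outputs
$q_1,\dots,q_d$ and $S(X)\supseteq S(U)$. If moreover $S(X)=S(U)$, then $\rho$
outputs $o$ relative to $X$.

For a stage oracle $V$ with $S(V)-S(U)\ne\emptyset$, let $i(V)$ be the least
element of that difference. Let $P(V)$ be the first accepting path of
$N^V(q_{i(V)})$, and let $\Gamma(V)$ be its set of queries. For other $V$ let
$\Gamma(V)=\emptyset$. Apply Lemma~\ref{l:merge} with $m=dt+1$ and all $b_a$
equal to $1-o$. By Parts 1 and~3 of that lemma, $\Gamma(V_a)$ contains no
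$y_{a'}$ with $a'\ne a$.

\case{Case 1:} $S(V_a)=S(U)$ for some $a$.
End the stage with $V_a$. Its only test string of rank $n$ lies in
$Y(n,1-o)$. So the test condition holds and $\chi_{L_c}(0^n)=1-o$, whereas
$\rho$ outputs $o$. Thus $\rho$ errs.

\case{Case 2:} Case 1 fails, and $y_a\notin\Gamma(V_a)$ for some $a$.
Then $V_a$, $J$, and $U'$ all agree on $\Gamma(V_a)$, so $i(V_a)\in S(U')$.
Since $U'$ agrees with $U$ on $F$, we get $S(U')\supsetneq S(U)$. Start round
$\ell+1$ with $U'$.

\case{Case 3:} Case 1 fails, and $y_a\in\Gamma(V_a)$ for all $a$.
All $m$ paths $P(V_a)$ are accepting paths relative to $J$. They are distinct,
because $P(V_a)$ is the only one that queries $y_a$. As $m>dt$, some $q_i$ has
more than $t\ge p(|q_i|)$ of them. Since Case~1 fails, $\ell\le|S(U)|<d$, and
so $\ell+1<h(n)$. We can therefore complete $J$ while avoiding the at most
$mt<2^n$ strings queried on these paths. End the stage with the result. The
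candidate is disqualified.

\smallskip
Case~2 occurs at most $d$ times, so the stage ends.

\medskip\noindent\emph{Stages for Part 3.}
The candidate is a pair $(N_1,N_0)$ of NP machines, with the promise that they
accept disjoint sets, and $\rho$ is a polynomial-time function. Let
$q=\rho^{A_0}(0^n)$, and let $F$ be the set of oracle queries of this
computation. If a stage oracle $V$ meets $Y(n,b)$ for exactly one
$b\in\{0,1\}$ and $N_b^V(q)$ accepts, let $\Gamma(V)$ be the set of queries on
its first accepting path. Otherwise let $\Gamma(V)=\emptyset$. Apply
Lemma~\ref{l:merge} with $U=A_0$, $m=2$, and $(b_1,b_2)=(0,1)$.

If $N_{b_a}^{V_a}(q)$ rejects for some $a$, end the stage with $V_a$. Then
$\rho$ errs. Otherwise both $N_0$ and $N_1$ accept $q$ relative to $J$. As
$h(n)\ge2$, we can complete $J$ while preserving the two accepting paths. This
disqualifies the candidate.
\end{proof}

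We turn to RP. To disqualify a candidate we now need an accepting path of
small probability. We transplant a path from a world with a dense test block
into a world that has an empty test block and no accepting path. The
difficulty is that the path may query the set $H$ of Lemma~\ref{l:stable}. We
overcome it by forbidding such sets one after another, more times than the
path has queries. This counting idea comes from the decision-tree arguments of
Blum and Impagliazzo~\cite{BI87} and Nisan~\cite{Nis91}.

\begin{theorem}\label{t:rp}
For every $k\ge1$ there is a recursive oracle $A$ such that some set in
$\rp^A$ is $\le_{(k+1)\text{-}tt}^p$-complete for $\bpp^A$, but no set in
$\rp^A$ is $\le_{k\text{-}tt}^{p,A}$-hard for $\rp^A$.
\end{theorem}

\begin{proof}
We use the thick coding with $h=k+1$, so Lemma~\ref{l:upper} gives the first
claim. A candidate is a probabilistic polynomial-time machine $N$. It defines
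the set of inputs that it accepts with positive probability, and its promise
is that this probability is then at least $1/2$. The test condition is that
$Y(n,1)$ is unoccupied or dense. If it holds at all $n$ marked for $c$, then
$L_c\in\rp^A$.

Run $\rho$ on $0^n$ relative to $A_0$. Let $Z$ be the set of its oracle
queries, and let $q_1,\dots,q_k,\alpha$ be its output. Note that $k\le t$. Let
$S(X)$ be the set of all $i$ such that $N^X(q_i)$ has an accepting path. If
$X$ agrees with $A_0$ on $Z$, then the answer of $\rho$ is $\alpha(S(X))$.

Again there are rounds. At the start of round $\ell$ we have a stage oracle
$U$ that agrees with $A_0$ on $Z$, contains no test string of rank $n$,
occupies no rung above the $\ell$th in any active ladder, and satisfies
$|S(U)|\ge\ell$. In particular $\ell\le k$. Round 0 starts with $U=A_0$. Let
$F$ consist of $Z$ and the queries on one accepting path of $N^U(q_i)$ for
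each $i\in S(U)$. Then $|F|\le2t^2$.

Let $G\supseteq F$ be a set of at most $18t^5$ strings. To \emph{$G$-fill} an
active rung or test block $B$ is to add $(B-G)\cup(B\cap F\cap U)$ to the
oracle. By~\eqref{e:large}, this makes $B$ dense, and $B$ stays dense if $t$
more strings are removed. For $\ell\le j\le k$ and $b\in\{0,1\}$, build
$V(j,G,b)$ from $A_0$ as follows.
\begin{enumerate}
\item $G$-fill rungs $1,\dots,j$ of every active ladder.
\item If $b=1$, then $G$-fill $Y(n,1)$.
\item Go through the active $z$ in order of length. $G$-fill rung $j+1$ of $z$
if this is needed to make the level of $z$ odd exactly when $\pi(z)\ge1/2$
relative to the current oracle.
\end{enumerate}
This oracle is thick-correct at all active $z$, satisfies the test condition,
and gives $\chi_{L_c}(0^n)=b$. Furthermore,
\begin{equation}\label{e:agree}
V(j,G,b)\text{ agrees with }A_0\cup(F\cap U)\text{ on }G.
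\end{equation}
In particular it agrees with $U$ on $F$. So $S(V(j,G,b))\supseteq S(U)$, and
the answer of $\rho$ is $\alpha(S(V(j,G,b)))$. If this answer differs from $b$
for any of the oracles of this form used below, we end the stage with that
oracle, and $\rho$ errs. So assume that for all of them
\begin{equation}\label{e:right}
\alpha(S(V(j,G,b)))=b.
\end{equation}

\case{Case 1:} $\alpha(S(U))=1$.
By~\eqref{e:right}, $S(V(\ell,F,0))\supsetneq S(U)$. Start round $\ell+1$ with
$V(\ell,F,0)$.

\case{Case 2:} $\alpha(S(U))=0$.
Now $S(V(\ell,F,1))\supsetneq S(U)$, so $\ell<k$. Put $G_1=F$. For
$e=1,\dots,kt+1$, put
\[
T_e=V(\ell+1,G_e,0)\qquad\text{and}\qquad G_{e+1}=G_e\cup H_e,
\]
where $H_e$ is the union of the $k$ sets that Lemma~\ref{l:stable} provides
for $T_e$ and the computations $N(q_1),\dots,N(q_k)$. The last set,
$G=G_{kt+2}$, has at most $2t^2+(kt+1)8kt^2\le18t^5$ elements. Let
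$W=V(\ell,G,1)$. By~\eqref{e:right}, $S(W)\supsetneq S(U)$.

Choose an accepting path $P_i$ of $N^W(q_i)$ for each $i\in S(W)$, and let $E$
be the set of strings queried on these paths. Then $|E|\le kt$. The $kt+1$
sets $G_{e+1}-G_e$ are pairwise disjoint, so we can fix an $e$ for which
$G_{e+1}-G_e$ misses $E$. Then $E\cap H_e\subseteq G_e$. By~\eqref{e:agree},
\begin{equation}\label{e:heavy}
W\text{ and }T_e\text{ agree on }E\cap H_e.
\end{equation}

\case{Case 2a:} $S(W)\subseteq S(T_e)$.
The inclusion is strict by~\eqref{e:right}, so $|S(T_e)|\ge\ell+2$. Start
round $\ell+2$ with $T_e$.

\case{Case 2b:} There is an $i\in S(W)-S(T_e)$.
Let $D$ be the set of queries of $P_i$ on which $W$ and $T_e$ differ. Then
$|D|\le t$, and $D\cap H_e=\emptyset$ by~\eqref{e:heavy}. Change $T_e$ so that
it agrees with $W$ on $D$. In active ladders, $W$ uses only rungs up to
$\ell+1$. All these rungs are $G_e$-filled in $T_e$, and $G_e\subseteq G$, so
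every rung string of $W$ is in $T_e$. The change therefore adds only test
strings and removes at most $t$ rung strings. All levels stay the same, and
all occupied rungs stay dense.

Next go through the active $z$ in order of length. If the current oracle is
not thick-correct at $z$, change the parity of the level of $z$: empty rung
$\ell+2$ if it is occupied, and otherwise add $B(z,\ell+2)-E$. Call the result
$T'$. It is thick-correct at all active $z$. It agrees with $W$ on the queries
of $P_i$, since $W$ does not occupy rung $\ell+2$ of any active ladder. So
$N^{T'}(q_i)$ accepts with positive probability.

In $T_e$, the level of $z$ is odd exactly when $\pi^{T_e}(z)\ge1/2$. When $z$
is examined, $\pi(z)$ already has its final value $\pi^{T'}(z)$. Thus the
ladder of $z$ is repaired only if $|\pi^{T'}(z)-\pi^{T_e}(z)|\ge1/6$, and
Lemma~\ref{l:stable} applies. Since $N^{T_e}(q_i)$ accepts with probability 0,
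the computation $N^{T'}(q_i)$ accepts with probability less than $1/4$. End the
stage with $T'$. The candidate is disqualified.

\smallskip
The round number increases and never exceeds $k$, so the stage ends.
\end{proof}

The two theorems give the results announced for the standard classes.

\begin{corollary}\label{c:main}
Let $\mathcal C$ be $\up$, $\fewp$, or $\rp$, and let $k\ge1$.
\begin{enumerate}
\item Relative to some recursive oracle, $\mathcal C$ has $(k+1)$-tt-complete
sets but no $k$-tt-complete sets. In particular, it has T-complete sets but no
m-complete sets.
\item Relative to some recursive oracle, $\mathcal C$ has $(k+1)$-T-complete
sets but no $k$-T-complete sets.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~1 is immediate. For Part~2 use the oracle built with $h=2^k$. Binary
search finds a level with $k+1$ queries, while every $k$-T reduction can be
turned into a $(2^k-1)$-tt reduction.
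\end{proof}

\begin{corollary}
Relative to some recursive oracle, $\up$ and $\fewp$ have tt-complete sets but
no btt-complete sets. Relative to another, they have T-complete sets but no
tt-complete sets. Relative to both, there are T-complete disjoint NP-pairs but
no m-complete ones.
\end{corollary}

Finally we consider the boolean hierarchy. Here the complete sets exist
robustly, so no coding is needed, and a count of mind changes suffices. The
count starts from an oracle that violates the test condition, and this yields
one more mind change than the candidate can afford.

\begin{theorem}\label{t:bh}
There is a recursive oracle $A$ such that, for every $k\ge1$, no set in
$\bh_{k+1}^A\cap\cobh_{k+1}^A$ is $\le_{1\text{-}tt}^{p,A}$-hard for
$(\up^A\cap\coup^A)\triangle\bh_k^A$.
\end{theorem}

\begin{proof}
We use stages as before, but leave all ladders empty and drop the correctness
requirement. A candidate consists of a number $k\ge1$ and two lists of $k+1$
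NP machines each. Let $\sigma(q)$ and $\sigma'(q)$ be the numbers of machines
in the two lists that accept $q$. The candidate defines the set
$\{q\mid\sigma(q)\text{ is odd}\}$, and its promise is that
$\sigma(q)+\sigma'(q)$ is always odd. Every set in
$\bh_{k+1}^A\cap\cobh_{k+1}^A$ arises from a candidate that keeps its promise.

Let $L_c$ now consist of all $0^n$ such that $\mu(c,n)\in A$ and an odd number
of the blocks $Y(n,1),\dots,Y(n,k+1)$ are occupied. The test condition is that
$A$ has exactly one string in $Y(n,0)\cup Y(n,1)$. If it holds at all $n$
marked for $c$, then $L_c\in(\up^A\cap\coup^A)\triangle\bh_k^A$.

At a stage, take $n\ge k+2$. Run $\rho$ on $0^n$ relative to $X_0=A_0$ to get
its query $q$ and its truth table, and freeze its oracle queries. For
$j=0,\dots,k+1$ do the following. Let $\sigma_j$ and $\sigma'_j$ be the two
counts for $q$ relative to $X_j$, and let $o_j$ be the resulting answer of
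$\rho$.
\begin{enumerate}
\item If $\sigma_j+\sigma'_j$ is even, end with $X_j$. The candidate is
disqualified.
\item If $j\ge1$ and $o_j$ differs from $\chi_{L_c}(0^n)$ relative to $X_j$,
end with $X_j$. Then $\rho$ errs.
\item Otherwise, if $j\le k$, freeze the queries on one accepting path of each
machine that accepts $q$. Obtain $X_{j+1}$ by adding one unfrozen string, taken
from $Y(n,1-o_0)$ if $j=0$ and from $Y(n,j+1)$ if $j\ge1$.
\end{enumerate}
At most $t+2(k+1)^2t<2^n$ strings are ever frozen, so the required strings
exist. The test condition holds from $X_1$ on.

Suppose that the stage never ends in step 1 or~2. The value
$\chi_{L_c}(0^n)$ is $1-o_0$ relative to $X_1$, and it flips with each later
addition. So $o_0,\dots,o_{k+1}$ alternate. Hence $\sigma_j$ changes parity at
each of the $k+1$ additions, and so does $\sigma'_j$, because their sum stays
odd. By the freezing, neither count decreases, and neither exceeds $k+1$. It
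follows that $\sigma_0=\sigma'_0=0$. But then the stage would have ended at
$j=0$, a contradiction.
\end{proof}

\begin{corollary}
Relative to one recursive oracle, $\rsn$, $\dpco$, and all the classes
$\bh_{k+1}\cap\cobh_{k+1}$ with $k\ge1$ have 2-tt-complete sets but no
1-tt-complete sets.
\end{corollary}

\begin{proof}
Consider any class $\mathcal C$ with
$(\up\cap\coup)\triangle\bh_k\subseteq\mathcal C\subseteq
\bh_{k+1}\cap\cobh_{k+1}$ relative to the oracle of Theorem~\ref{t:bh}. By
that theorem, $\mathcal C$ has no 1-tt-complete set. As observed
in~\cite{HHH98}, an m-complete set for $\bh_k$ is 2-tt-complete for such a
class, since each $\bh_{k+1}$ set is the symmetric difference of two $\bh_k$
sets. The class $\bh_{k+1}\cap\cobh_{k+1}$ is itself of this form, and for
$k=1$ it is $\dpco$. So is $\rsn$ for $k=1$: by
\cite[Sections 3 and~4]{HHH98}, in every world it is contained in $\dpco$ and
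equals the class of sets decidable with one query to $\np\cap\conp$ and one
parallel query to NP.
\end{proof}

Thus, among RP, BPP, UP, FewP, and $\np\cap\conp$, exactly RP, UP, and FewP can
have T-complete sets without having m-complete sets, and for these three each
additional query can decide whether complete sets exist. We leave the lowest
step open: is there a world in which one of them has 1-tt-complete sets but no
m-complete sets? For classes closed downwards under 1-tt reductions the answer
is no~\cite{HHH98}, but these three classes are not known to be so closed. Our
method does not reach this case, because it needs a second rung to disqualify
a candidate.

\end{document}
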